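\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\F}{\pmb{F}}
\newcommand{\og}{\overline{g}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of families of geodesic spheres]{Rigidity of the Zoll families of geodesic spheres in $\CP^n$, $\HP^n$ and $\OP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\og)$ be $\CP^n$, $\HP^n$ ($n\geq2$), $\OP^2$, or one of their noncompact duals. We prove that, up to a constant factor, $\og$ is the only metric for which the geodesic spheres of one fixed radius have constant mean curvature. The radius is arbitrary, the constant may depend on the sphere, and the result is local. This extends Guajardo's theorem on the minimal spheres of $\CP^n$ and $\HP^n$, and settles the case of the Cayley plane. For compact $M$, we also show that any family close to that of the minimal geodesic spheres is minimal for at most one metric, up to scaling.

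We then prove that the Funk transform over the minimal geodesic spheres is injective on all these projective spaces, with no primality hypothesis. Conformal deformations of $\og$ through metrics with oriented Zoll families of minimal hypersurfaces are therefore trivial to infinite order. We show that they are in fact trivial when $M=\CP^2$, or when the conformal factors are uniformly real analytic.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric is called \textit{Zoll} when its geodesics are simple closed curves of a common length. The basic examples are the standard metrics $\og$ of the compact rank-one symmetric spaces, or CROSSes. The sphere $\S^2$ carries many others. Following an approach of P. Funk \cite{Funk}, V. Guillemin \cite{Gui} showed that every odd function is the velocity of a conformal deformation of $\og$ through Zoll metrics. Projective spaces, on the other hand, are expected to be rigid; see \cite{Bes} and \cite{Kiy}.

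L. Ambrozio, F. Marques, and A. Neves \cite{AMN} replaced the closed geodesics by closed minimal hypersurfaces, one tangent to each hyperplane, and extended Guillemin's theorem to spheres of any dimension. By a result of G. Martins \cite{Mar}, embedded families of this kind exist only on spheres and real projective spaces. D. Guajardo \cite{Gua} observed that the other CROSSes enter the theory once the hyperplanes are oriented. He defined an \textit{oriented Zoll family of minimal hypersurfaces} to be a family of oriented minimal hypersurfaces whose tangent planes foliate the Grassmannian of oriented hyperplanes.

The main example consists of geodesic spheres
$$\Sigma_\sigma(r):=\{x\in M: dist_{\og}(x,\sigma)=r\}.$$
If $M$ is $\CP^n$, $\HP^n$, or $\OP^2$, these are minimal for exactly one radius $d\in(0,\pi/2)$. We write $\Sigma_\sigma=\Sigma_\sigma(d)$ and call $\oF=\{\Sigma_\sigma\}_{\sigma\in M}$ the \textit{canonical family}. We always assume $n\geq2$.

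One way to look for new examples, due to T. Hangan \cite{Han}, is to keep the family and change the metric. On $\S^m$, $m\geq3$, this produces non-round metrics with minimal equators \cite{AMN}. The main theorem of \cite{Gua} says that it produces nothing on $\CP^n$ and $\HP^n$: a metric that makes all members of $\oF$ minimal is a constant multiple of $\og$. That proof uses quadratic Killing tensors, and the case of $\OP^2$ was left open.

Our first result settles this case. It also shows that neither minimality, nor the value of the radius, nor compactness is needed. We denote by $H_g$ the mean curvature with respect to $g$ and the outward normal.

\begin{thm}\label{thm cmc}
Let $(M,\og)$ be $\CP^n$, $\HP^n$, $\OP^2$, or the noncompact dual of one of them, and let $0<r<inj(M,\og)$. If $g$ is a Riemannian metric on $M$ for which every sphere $\Sigma_\sigma(r)$ has constant mean curvature, possibly depending on $\sigma$, then $g=\lambda\og$ for a constant $\lambda>0$.

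More generally, let $g$ be a metric on a connected open set $U\subseteq M$, let $h\in C^\infty(U)$, and let $\Omega\subseteq M$ be an open set such that the spheres $\Sigma_\sigma(r)$, $\sigma\in\Omega$, cover $U$. If $H_g-h$ is locally constant on $\Sigma_\sigma(r)\cap U$ for every $\sigma\in\Omega$, then $g=\lambda\og$ and $h$ is constant.
\end{thm}

The closest result outside \cite{Gua} concerns spaces of constant curvature. There, L. L. Junior and I. Miranda \cite[Theorem C]{JM} proved rigidity when the mean curvature of the spheres is prescribed by one positive function of the point, extending a theorem of K. Burns and V. Matveev \cite{BM} for surfaces. Theorem \ref{thm cmc} has no analogue in constant curvature. Indeed, the pull-back of the round metric of $\S^m$ by any M\"obius transformation gives constant mean curvature to all round hyperspheres.

The proof does not use Killing tensors. The mean curvature of the sphere with normal $v$ at a given point has the form $P(v)/Q(v)^{3/2}$, with $P$ and $Q$ polynomials. We differentiate this expression along the sphere and evaluate the result at the \textit{complex} zeros of $Q$. We take from \cite[Lemma 3.3]{Gua} the idea of comparing the two spheres tangent to the same hyperplane.

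In the minimal case, uniqueness survives a perturbation of the family.

\begin{thm}\label{thm nearby}
Let $M$ be $\CP^n$, $\HP^n$, or $\OP^2$. There is $\varepsilon>0$ with the following property. Let $\mathcal{F}$ be a family of oriented hypersurfaces such that each oriented hyperplane is tangent to a member of $\mathcal{F}$ whose $\og$-shape operator at that point is within $\varepsilon$ of that of the corresponding member of $\oF$. Then any two metrics that make all members of $\mathcal{F}$ minimal differ by a constant factor.
\end{thm}

Here the two metrics are not assumed to be close to $\og$.

\medskip

We next allow the family to move, and keep the conformal class fixed. Consider a smooth path $g_t=e^{2\psi_t}\og$ with $\psi_0=0$, together with oriented Zoll families of minimal hypersurfaces $\mathcal{F}_t=\{\Sigma^t_\sigma\}_{\sigma\in M}$, smooth in $(t,\sigma)$, with $\Sigma^0_\sigma=\Sigma_\sigma$. The members of $\mathcal{F}_t$ have a common area, and we scale $g_t$ so that it does not depend on $t$. As in \cite{Gua}, we then write $g_t\in\mathcal{Z}$.

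The velocity of such a path lies in the kernel of the \textit{Funk transform} $\F$, where $\F f(\sigma)$ is the mean value of $f$ on $\Sigma_\sigma$. In \cite[Theorem 1.3]{Gua} it is shown that this velocity vanishes on $\CP^n$ when $2n-1$ is prime, and the same is expected there for every $n$. We confirm this on all three types of projective spaces, and to all orders.

\begin{thm}\label{thm funk}
Let $M$ be $\CP^n$, $\HP^n$, or $\OP^2$. Then $\F$ is injective. Moreover, if $g_t=e^{2\psi_t}\og\in\mathcal{Z}$, then $\frac{d^j}{dt^j}\big|_{t=0}\psi_t\equiv0$ for every $j\geq1$.
\end{thm}

The eigenvalues of $\F$ are values of Jacobi polynomials at a rational point. K.-H. Nguyen-Dang \cite{ND} recently proved that Jacobi polynomials with fixed distinct nonnegative integer parameters are irreducible over $\Q$ in all large degrees. This implies that $\ker\F$ is finite dimensional, but it leaves the remaining degrees open. We treat all degrees by refining the $p$-adic argument of \cite{Gua}.

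Our last result passes from Taylor series to the metrics themselves. We say that $\{\Sigma'_\sigma\}_{\sigma\in M}$ is \textit{$\delta$-close} to $\oF$ if each $\Sigma'_\sigma$ is the normal graph over $\Sigma_\sigma$ of a function of $C^1$-norm at most $\delta$ that depends smoothly on $\sigma$. The functions $\psi_t$ are \textit{uniformly real analytic} if $|\on^j\psi_t|\leq C^{j+1}j!$ for some $C$ and all $j$ and $t$.

\begin{thm}\label{thm conformal}
\begin{itemize}
\item[$i)$] On $\CP^2$ there is $\delta>0$ such that, if $\|\psi\|_{C^8}\leq\delta$ and $e^{2\psi}\og$ has a family of minimal hypersurfaces $\delta$-close to $\oF$, then $\psi$ is constant. In particular, every path $g_t=e^{2\psi_t}\og\in\mathcal{Z}$ satisfies $g_t=\og$ for small $|t|$.
\item[$ii)$] On $\CP^n$, $\HP^n$, and $\OP^2$, if $g_t=e^{2\psi_t}\og\in\mathcal{Z}$ and the $\psi_t$ are uniformly real analytic, then $g_t=\og$ for small $|t|$.
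\end{itemize}
\end{thm}

Part $i)$ combines a quadratic estimate with interpolation. This scheme goes back to K. Kiyohara \cite{Kiy}, and was used on spheres in \cite[Theorem B]{AMN} and \cite[Theorems A and B]{JM}. For the other spaces, $d/\pi$ is irrational and the eigenvalues of $\F$ present small divisors. In part $ii)$ we control them along a sequence of scales, using the irrationality of $\pi^2$.

We do not prove part $i)$ for $M\neq\CP^2$. Our argument would give it, with a larger number of derivatives, from a polynomial lower bound for the eigenvalues of $\F$, which we have not been able to establish. We also do not address the non-conformal deformations in \cite[Question 1.2]{Gua}.

\medskip

Section \ref{sec prelim} fixes notation and computes the mean curvature. Theorems \ref{thm cmc} and \ref{thm nearby} are proved in Sections \ref{sec cmc} and \ref{sec nearby}, and Theorems \ref{thm funk} and \ref{thm conformal} in Section \ref{sec conformal}. The linear algebra and the arithmetic used in these proofs are collected in the Appendix, Section \ref{sec appendix}.

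\section{Preliminaries and notations}\label{sec prelim}

Let $(M,\og)$ be one of the spaces in Theorem \ref{thm cmc}. We write $\inner{\cdot}{\cdot}$ for $\og$, $\on$ for its connection, and $R$ for its curvature tensor. Set $q=1,3,7$ in the complex, quaternionic, and Cayley cases, respectively. The real dimension $m$ of $M$ satisfies $m\geq2q+2$. We normalize the sectional curvatures to lie between $\epsilon$ and $4\epsilon$, where $\epsilon=1$ if $M$ is compact and $\epsilon=-1$ otherwise.

We use the following standard facts; see \cite[Chapter 3]{Bes}. The isometry group is transitive on unit vectors. For a unit vector $v$ there is an orthogonal splitting $v^\perp=V_v\oplus W_v$, with $\dim V_v=q$, such that $R(\cdot,v)v$ equals $4\epsilon$ on $V_v$ and $\epsilon$ on $W_v$. The space $L_v=\R v\oplus V_v$ is the complex, quaternionic, or Cayley line through $v$, and $L_w=L_v$ for every unit vector $w\in L_v$.

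Fix $0<r<inj(M,\og)$. The sphere of radius $r$ with outward unit normal $v$ at $x$ has center $\exp_x(-rv)$. By the Jacobi equation, its shape operator $S_v$ equals $a$ on $W_v$ and $a-b$ on $V_v$, where
$$(a,b)=(\cot r,\tan r)\ \text{ if }\epsilon=1,\qquad (a,b)=(\coth r,-\tanh r)\ \text{ if }\epsilon=-1.$$
In all cases $a>0$ and $b\neq0$. Setting $S_vv=0$, we have
$$S_vw=\Big(a+\frac b3\Big)\big(\inner{v}{v}w-\inner{v}{w}v\big)-\frac{\epsilon b}{3}R(w,v)v.$$
We use this formula to define $S_v$ for all $v$, as a homogeneous quadratic polynomial in $v$. By the symmetries of $R$, the function $K(v,w):=\inner{S_vw}{w}$ satisfies
\begin{equation}\label{eq K}
K(v,w)=K(w,v),\qquad K(v,w+\lambda v)=K(v,w).
\end{equation}

The mean curvature of the spheres is $H_0=(m-1)a-qb$. In the compact case it vanishes for $r=d$, where
\begin{equation}\label{eq d}
\tan^2d=\frac{m-1}{q}.
\end{equation}
For $\OP^2$ this gives $\cos^2d=7/22$; the number $7/15$ listed in \cite{Gua} is the value of $\cot^2d$.

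Given a second metric $g$, define the positive symmetric endomorphism $B$ by $g(BX,Y)=\inner{X}{Y}$, and let $Q(v):=\inner{Bv}{v}$.

\begin{lem}\label{lem H}
Let $\Sigma$ be a hypersurface with $\og$-unit normal $v$ and $\og$-shape operator $S$ at $x$, extended by $Sv=0$. Then, at $x$,
$$Q(v)^{3/2}H_g=Q(v)\big(\tr(BS)+\eta(v)\big)-\inner{SBv}{Bv}-\tfrac12\inner{(\on_{Bv}B)v}{v},$$
where $\eta$ is a $1$-form that depends only on $g$.
\end{lem}
\begin{proof}
Let $\nu$ be the $\og$-gradient of the signed $\og$-distance to $\Sigma$, so that $\nu=v$ and $\on\nu=S$ at $x$. The field $Y=Q(\nu)^{-1/2}B\nu$ is $g$-unit and $g$-normal to $\Sigma$. Writing $dV_g=e^\omega dV_{\og}$, we have
$$H_g=\dv_gY=\dv_{\og}Y+d\omega(Y).$$
At $x$, $\dv_{\og}(B\nu)=\inner{\dv B}{v}+\tr(BS)$, and the derivative of $Q(\nu)$ along $w$ is $\inner{(\on_wB)v}{v}+2\inner{Sw}{Bv}$. The formula follows, with $\eta(v)=\inner{\dv B}{v}+d\omega(Bv)$.
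\end{proof}

\section{The constant mean curvature case}\label{sec cmc}

In this section we prove the second assertion of Theorem \ref{thm cmc}, which contains the first. We assume its hypotheses throughout.

For a function $\Phi$ on $TU$ that is polynomial on the fibers, and $v,w\in T_xM$, set
$$D_w\Phi(v):=(\on_w\Phi)(v)+\frac{d}{ds}\Big|_{s=0}\Phi(v+sS_vw).$$
This is a polynomial in $(v,w)$. When $v$ is a unit vector and $w\perp v$, it is the derivative along $w$ of $\Phi$ evaluated on the outward normal of the sphere determined by $v$. For example,
$$D_wQ(v)=\inner{(\on_wB)v}{v}+2\inner{S_vw}{Bv}.$$
By Lemma \ref{lem H}, the mean curvature of that sphere is $Q^{-3/2}P$, where
\begin{equation}\label{eq P}
P(v):=Q(v)\big(\tr(BS_v)+\eta(v)\big)-\tfrac12D_{Bv}Q(v).
\end{equation}

Fix $x\in U$. The unit vectors $v\in T_xM$ with $\exp_x(-rv)\in\Omega$ form a nonempty open subset $\mathcal{U}$ of the unit sphere. Differentiating $H_g-h$ along the spheres gives
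\begin{equation}\label{eq cmc}
Q\,D_wP-\tfrac32P\,D_wQ=Q^{5/2}\,dh(w),\qquad v\in\mathcal{U},\ w\perp v.
\end{equation}

\begin{lem}\label{lem conformal}
The metric $g$ is conformal to $\og$.
\end{lem}
\begin{proof}
Suppose that $B$ is not a multiple of the identity at $x$. In (\ref{eq cmc}), take
$$w=Bv-Q(v)v,$$
which is orthogonal to $v$, and square both sides. The result is a polynomial identity in $v$, valid on $\mathcal{U}$. Extend all tensors complex multilinearly to $T_xM\otimes\C$. Since $\mathcal{U}$ is Zariski dense in the complex sphere $\{\inner{v}{v}=1\}$, the identity holds on the whole complex sphere.

Now let $v$ satisfy $\inner{v}{v}=1$ and $Q(v)=0$. Then $w=Bv$, and (\ref{eq P}) gives $D_wQ(v)=-2P(v)$. The identity becomes $9P(v)^4=0$. Thus
$$0=P(v)=-K(v,Bv)-\tfrac12\inner{(\on_{Bv}B)v}{v}.$$
The same holds for $-v$. The first term on the right is even in $v$ and the second is odd, so $K(v,Bv)=0$.

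By homogeneity, the polynomial $\inner{v}{v}K(v,Bv)$ vanishes on the complex cone $\{Q=0\}$. The form $Q$ has rank $m\geq3$, so it is irreducible. It does not divide $\inner{v}{v}$, because $B$ is not scalar. By the Nullstellensatz, $Q$ divides $K(v,Bv)$. The quotient is a real quadratic form, and Lemma \ref{lem algebra} of the Appendix shows that $B$ is scalar. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cmc}]
By Lemma \ref{lem conformal}, $g=u^{-2}\og$ for a positive function $u$. The sphere with normal $v$ then has mean curvature $H_g=H_0u-(m-1)du(v)$. Differentiating along $w\perp v$, we obtain
$$dh(w)=H_0\,du(w)-(m-1)\big(du(S_vw)+Hess_{\og}u(v,w)\big).$$
This holds for $v\in\mathcal{U}$. Writing $w=z-\inner{z}{v}v$ with $z$ fixed makes it polynomial in $v$, so it holds for all unit vectors $v$. Adding the equations for $v$ and $-v$ removes the Hessian. Hence
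$$dh(w)=-qb\,du(w)\ \text{ for }w\in W_v,\qquad dh(w)=(m-1-q)b\,du(w)\ \text{ for }w\in V_v.$$
Since the isotropy group is transitive on unit vectors, each $w\in T_xM$ lies in $W_v$ for some $v$, and in $V_{v'}$ for some $v'$. Subtracting the two equations gives $(m-1)b\,du(w)=0$. Therefore $du=0$ and $dh=0$ at every point of the connected set $U$.
\end{proof}

\section{The case of nearby families}\label{sec nearby}

From now on $M$ is compact and $r=d$. Thus $\tr S_v=0$ and $b>a>0$. For symmetric endomorphisms $B$ and $S$, write
$$E(B,S,v):=\inner{Bv}{v}\tr(BS)-\inner{SBv}{Bv}.$$

Let $\mathcal{F}$ be as in Theorem \ref{thm nearby}. For a unit vector $v$, let $\tilde S_v$ be the average of the shape operators of the members of $\mathcal{F}$ with normals $v$ and $-v$. Since $S_{-v}=S_v$, we have $|\tilde S_v-S_v|\leq\varepsilon$. Suppose that both members are minimal for $g$. Adding the formulas of Lemma \ref{lem H} for $v$ and $-v$ cancels the odd terms and leaves
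\begin{equation}\label{eq even}
E(B,\tilde S_v,v)=0\qquad\text{for all unit vectors }v.
\end{equation}

\begin{lem}\label{lem unique}
If $\varepsilon$ is small enough, any two positive definite solutions $B$ of (\ref{eq even}) at a point are proportional.
\end{lem}
\begin{proof}
Suppose not. By homogeneity we may work in a fixed tangent space. There are then $\tilde S^j_v\to S_v$, uniformly in $v$, and non-proportional positive solutions $B_j,B_j'$ of the corresponding equations.

We first show that $B_j/|B_j|\to Id$, where $|\cdot|$ is the operator norm. Assume $|B_j|=1$, and let $B\geq0$ be the limit of a subsequence. If $B$ has rank at least two, then the identity $E(B,S_v,v)=0$ and Lemma \ref{lem algebra} give $B=Id$.

Suppose that $B$ has rank one. Let $e_j$ be a unit eigenvector for the largest eigenvalue of $B_j$, and let $\mu_j\to0$ be the second largest eigenvalue. We may assume that $e_j\to e$, so $B$ is the projection onto $e$. Take a unit vector $v\in W_e$ and unit vectors $v_j\perp e_j$ converging to $v$. Since $|B_jv_j|^2\leq\mu_j\inner{B_jv_j}{v_j}$, dividing (\ref{eq even}) by $\inner{B_jv_j}{v_j}$ and passing to the limit gives
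$$0=\tr(BS_v)=K(v,e)=a,$$
which is false. This proves the claim, and the same argument applies to $B_j'$.

Now scale $B_j$ and $B'_j$ to have trace $m$. Both converge to $Id$. Along a subsequence, $(B_j-B_j')/|B_j-B'_j|$ converges to some $A\neq0$ with $\tr A=0$. The function $E$ is quadratic in $B$, so subtracting the two equations and taking the limit shows that its derivative at $Id$ in the direction $A$ vanishes. As $S_vv=0$ and $\tr S_v=0$, this means that $\tr(AS_v)=0$ for every unit $v$. Equivalently,
$$(b-a)\inner{Av}{v}=b\,\tr_{L_v}A,$$
where $\tr_{L_v}A$ is the trace of the quadratic form of $A$ on $L_v$. Summing over an orthonormal basis of $L_v$ gives $(a+qb)\tr_{L_v}A=0$. Since $b>a>0$, it follows that $\inner{Av}{v}=0$ for all $v$. This contradicts $A\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nearby}]
If $g$ and $g'$ make $\mathcal{F}$ minimal, then $g'=e^{2\psi}g$ by Lemma \ref{lem unique}. If a hypersurface is minimal for both metrics, then $d\psi$ vanishes on its $g$-normal. Every direction is $g$-normal to a member of $\mathcal{F}$, so $\psi$ is constant.
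\end{proof}

\section{Conformal deformations of the projective spaces}\label{sec conformal}

In this section we bound $\F f$ quadratically in terms of the conformal factor $f$, and then compare this with lower bounds for the eigenvalues of $\F$.

Identify $\Sigma_\sigma$ with the unit sphere of $T_\sigma M$ through $y\mapsto\exp_\sigma(d\,y)$. The area element is then a constant multiple of the round one. The normal graph of a function $\phi$ is the set of points $\exp_\sigma((d+\phi(y))y)$. By the first variation of the distance, $\Sigma_{\exp_\sigma\xi}$ is the graph of $\inner{\xi}{y}+O(|\xi|^2)$. In particular, the linear functions of $y$ are Jacobi fields. The nullity in the next lemma was computed by T. Gotoh \cite{Got}; we include a short proof.

\begin{lem}\label{lem jacobi}
The Jacobi operator of $\Sigma_\sigma$ is $\mathcal{J}=-\Delta-2(m-1)/\sin^2d$. It is negative on the constants, zero on the linear functions, and positive definite on the orthogonal complement of these two spaces.
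\end{lem}
\begin{proof}
By the Riccati equation and (\ref{eq d}),
$$|S_v|^2+Ric(v,v)=-\frac{dH_0}{dr}\Big|_{r=d}=\frac{m-1}{\sin^2d}+\frac{q}{\cos^2d}=\frac{2(m-1)}{\sin^2d}.$$
The differential of the identification stretches lengths by the factors $\sin d$ and $\sin d\cos d$. By the min-max principle, the eigenvalues of $-\Delta$ are therefore at least those of the round sphere of radius $\sin d$. Hence the $(m+2)$-th eigenvalue is at least $2m/\sin^2d$. The constants and the linear functions account for the first $m+1$.
\end{proof}

Up to a constant factor, every metric conformal to $\og$ can be written as
\begin{equation}\label{eq normalization}
g=(1+f)^{2/(m-1)}\og,\qquad\int_Mf\,dV_{\og}=0.
\end{equation}
By the first variation formula, the members of a smooth family $\{\Sigma'_\sigma\}_{\sigma\in M}$ of $g$-minimal hypersurfaces have a common area. We denote it by $A|\Sigma|$, where $|\Sigma|$ is the $\og$-area of $\Sigma_\sigma$.

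\begin{lem}\label{lem quadratic}
There are $\delta,C>0$, depending only on $M$, such that if the metric (\ref{eq normalization}) has a family of minimal hypersurfaces $\delta$-close to $\oF$, then
$$\|\F f\|_{C^0}+|A-1|\leq C\|f\|_{C^1}^2.$$
\end{lem}
\begin{proof}
Fix $\sigma\in M$. By homogeneity, no constant below depends on $\sigma$.

We first select a member of the family. Let $\rho>0$ be small and $\delta=\rho^2$. For $\xi\in T_\sigma M$ with $|\xi|\leq\rho$, the hypersurface $\Sigma'_{\exp_\sigma\xi}$ is the graph over $\Sigma_\sigma$ of a function $\phi^\xi$. This function depends continuously on $\xi$ and satisfies
$$\|\phi^\xi\|_{C^1}\leq C\rho,\qquad|\phi^\xi(y)-\inner{\xi}{y}|\leq C\rho^2.$$
Let $\inner{T(\xi)}{y}$ be the $L^2$-projection of $\phi^\xi$ onto the linear functions. Then $|\xi-T(\xi)|\leq C\rho^2\leq\rho$, so $T$ has a zero by Brouwer's theorem. We thus obtain a member of the family that is the graph of a function $\phi$ orthogonal to the linear functions, with $\|\phi\|_{C^1}\leq C\rho$.

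The $g$-area of a graph is $\mathcal{A}(\phi)+\mathcal{B}(\phi)$, where
$$\mathcal{A}(\phi)=\int_{\Sigma_\sigma}\mathcal{L}(y,\phi,d\phi),\qquad\mathcal{B}(\phi)=\int_{\Sigma_\sigma}f\big(\exp_\sigma((d+\phi)y)\big)\,\mathcal{L}(y,\phi,d\phi).$$
Here $\mathcal{L}$ is the smooth integrand of the $\og$-area. We have $\mathcal{A}'(0)=0$, and $\mathcal{A}''(0)$ is the bilinear form of $\mathcal{J}$. Taylor's formula for $\mathcal{L}$ gives, for $0\leq s\leq1$ and any $\chi$,
\begin{align*}
|\mathcal{A}'(s\phi)\chi-s\mathcal{A}''(0)(\phi,\chi)|&\leq C\rho\|\phi\|_{H^1}\|\chi\|_{H^1},\\
|\mathcal{B}'(s\phi)\chi|&\leq C\|f\|_{C^1}\|\chi\|_{H^1}.
\end{align*}

Let $\phi_0$ be the mean value of $\phi$, and take $\chi=\phi-2\phi_0$. Then $\|\chi\|_{H^1}=\|\phi\|_{H^1}$, and Lemma \ref{lem jacobi} gives $\mathcal{A}''(0)(\phi,\chi)\geq c\|\phi\|_{H^1}^2$ for some $c>0$. Minimality means that $\mathcal{A}'(\phi)\chi+\mathcal{B}'(\phi)\chi=0$. If $\rho$ is small enough, we conclude that
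$$\|\phi\|_{H^1}\leq C\|f\|_{C^1}.$$
Next take $\chi=\phi$ in the two estimates and integrate in $s$. This shows that the $g$-areas of the graph and of $\Sigma_\sigma$ differ by at most $C\|f\|_{C^1}^2$. In other words,
$$|A-1-\F f(\sigma)|\leq C\|f\|_{C^1}^2\qquad\text{for every }\sigma\in M.$$
The function $\F f$ has mean zero, because $f$ does. Averaging over $\sigma$ bounds $|A-1|$, and the bound for $\F f$ follows.
\end{proof}

We now recall the spectral description of $\F$. Let
$$\alpha=\frac m2-1,\qquad\beta=\frac{q-1}{2},$$
which are nonnegative integers. The eigenspaces $\mathcal{H}_k$, $k\geq0$, of the Laplacian of $M$ have eigenvalues $4k(k+\alpha+\beta+1)$. Averaging over spheres of a fixed radius acts on $\mathcal{H}_k$ as multiplication by the value of the zonal spherical function, which is a normalized Jacobi polynomial; see \cite[Chapters IV and V]{Hel}. Hence $\F=c_k\,Id$ on $\mathcal{H}_k$, with
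\begin{equation}\label{eq ck}
c_k=\binom{k+\alpha}{k}^{-1}P_k^{(\alpha,\beta)}(\cos2d).
\end{equation}
We write $f_k$ for the component of $f$ in $\mathcal{H}_k$, and $\mu(J):=\min_{k\leq J}|c_k|$.

Finally, given a path $g_t=e^{2\psi_t}\og\in\mathcal{Z}$, write
$$e^{(m-1)\psi_t}=\lambda_t(1+f^t),$$
with $\lambda_t$ constant and $f^t$ of mean zero. For small $|t|$, the family $\mathcal{F}_t$ is $\delta$-close to $\oF$, so Lemma \ref{lem quadratic} applies to $f^t$. The normalization of the area says that $\lambda_tA=1$. Therefore
\begin{equation}\label{eq path}
\|\F f^t\|_{C^0}+|\lambda_t^{-1}-1|\leq C\|f^t\|_{C^1}^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm funk}]
By Lemma \ref{lem nonzero} of the Appendix, $c_k\neq0$ for all $k$. Hence $\F$ is injective.

Suppose that $f^t=t^j\varphi+O(t^{j+1})$ in $C^1$ for some $j\geq1$. Then (\ref{eq path}) gives $\F f^t=O(t^{2j})$, so $\F\varphi=0$ and $\varphi=0$. By induction, $f^t$ vanishes to infinite order at $t=0$. By (\ref{eq path}) so does $\lambda_t-1$, and hence so does $\psi_t$.
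\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conformal}]
$i)$ Scale the metric to the form (\ref{eq normalization}). Then $\|f\|_{H^8}\leq C\delta$. We use the Sobolev norms $\|f\|_{H^s}^2=\sum_k(1+k)^{2s}\|f_k\|_{L^2}^2$. By Lemma \ref{lem small divisors}, $|c_k|\geq c(1+k)^{-3/2}$. Lemma \ref{lem quadratic}, the embedding $H^{13/4}\subseteq C^1$ in dimension four, and the Cauchy--Schwarz inequality give
$$\|f\|_{H^{-3/2}}\leq C\|\F f\|_{L^2}\leq C\|f\|_{H^{13/4}}^2\leq C\|f\|_{H^{-3/2}}\|f\|_{H^8}.$$
For small $\delta$ this forces $f=0$. For a path in $\mathcal{Z}$ we get $f^t=0$, and then $\lambda_t=1$ by (\ref{eq path}).

$ii)$ Uniform analyticity is preserved by exponentiation, so $\|\Delta^jf^t\|_{L^2}\leq C^{2j+1}(2j)!$ for all $j$. It follows that $\|f^t_k\|_{L^2}\leq C(Cj/k)^{2j}$ for $k\geq1$. Choosing $j=\lfloor k/(eC)\rfloor$ shows that these norms decay exponentially in $k$, uniformly in $t$. Thus there are $\tau,\Lambda>0$ such that $\|f^t\|_\tau\leq\Lambda$, where
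$$\|f\|_\tau^2:=\sum_ke^{2\tau k}\|f_k\|_{L^2}^2.$$

Let $I$ be an interval around $0$ on which (\ref{eq path}) holds, and set $z(t)=\|f^t\|_{L^2}$. The Sobolev and H\"older inequalities give
$$\|f^t\|_{C^1}\leq C\|f^t\|_{\tau/4}\leq Cz(t)^{3/4}\Lambda^{1/4}.$$
Split $f^t$ into its components with $k\leq J$ and those with $k>J$. Using (\ref{eq path}) for the first part, we obtain
\begin{equation}\label{eq z}
z(t)\leq C\mu(J)^{-1}z(t)^{3/2}+\Lambda e^{-\tau J},
\end{equation}
with $C$ independent of $J$ and of $t\in I$.

By Lemma \ref{lem small divisors}, there are infinitely many $J$ with $\mu(J)\geq e^{-\tau J/4}$. If $z(t)=2\Lambda e^{-\tau J}$ for such a $J$, then (\ref{eq z}) gives $1/2\leq C(2\Lambda)^{1/2}e^{-\tau J/4}$, which fails for large $J$. So the continuous function $z$ omits a sequence of positive values tending to zero. Since $z(0)=0$, it vanishes on $I$. By (\ref{eq path}), $g_t=\og$ for $t\in I$.
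\end{proof}

\section{Appendix}\label{sec appendix}

The first subsection contains the pointwise statement behind Theorems \ref{thm cmc} and \ref{thm nearby}. The second contains the estimates for the numbers $c_k$.

\subsection{An algebraic result for the shape operators}

Here $M$ and $r$ are as in Section \ref{sec prelim}. The following lemma generalizes the algebraic steps of \cite{Gua}, with one proof for all the spaces.

\begin{lem}\label{lem algebra}
Let $B$ be a positive semidefinite symmetric endomorphism of $T_xM$, and let $\Theta$ be a quadratic form such that
$$K(v,Bv)=\inner{Bv}{v}\,\Theta(v),\qquad v\in T_xM.$$
If $B$ is not invertible, assume also that it has rank at least two and that $\Theta(v)=\tr(BS_v)$. Then $B$ is a multiple of the identity.
\end{lem}
\begin{proof}
Let $e$ be a unit eigenvector with eigenvalue $\lambda>0$, and put $v=e+tw$. By (\ref{eq K}),
$$K(v,Bv)=t^2K(v,(B-\lambda)w).$$
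Comparing the terms of order $0$, $1$, and $2$ in $t$, we find that $e$ lies in the kernel of the bilinear form of $\Theta$, and that
\begin{equation}\label{eq theta}
\lambda\,\Theta(w)=K(e,(B-\lambda)w)\qquad\text{for all }w.
\end{equation}

If $B$ is invertible, its eigenvectors span $T_xM$, so $\Theta=0$. Otherwise, let $e_1,\dots,e_l$ be an orthonormal eigenbasis of the image of $B$, with eigenvalues $\lambda_i$. For $w\in\ker B$, (\ref{eq theta}) gives $\Theta(w)=\lambda_iK(e_i,w)$ for each $i$. Hence
$$\Theta(w)=\tr(BS_w)=\sum_{i=1}^l\lambda_iK(w,e_i)=l\,\Theta(w).$$
Since $l\geq2$, we again get $\Theta=0$.

Let $X$ be the eigenspace of a positive eigenvalue $\lambda$, and suppose that $X^\perp\neq0$. The image of $B-\lambda$ is $X^\perp$, so (\ref{eq theta}) says that $K(e,w)=0$ for all $e\in X$ and $w\in X^\perp$. For a unit vector $e$, the form $K(e,\cdot)$ is positive definite on $W_e$, which has codimension $q$ in $e^\perp$. Therefore $\dim X^\perp\leq q$. By the symmetry of $K$, also $\dim X\leq q$. This contradicts $m\geq2q+2$.
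\end{proof}

\subsection{Arithmetic results for Jacobi polynomials}

Let $N:=m-1=2\alpha+1$. By (\ref{eq d}), $\sin^2d=N/(N+q)$ and $\cos^2d=q/(N+q)$. The explicit formula \cite[(4.3.2)]{Sze} for Jacobi polynomials gives
\begin{equation}\label{eq explicit}
(N+q)^kP_k^{(\alpha,\beta)}(\cos2d)=\sum_{j=0}^k\binom{k+\alpha}{k-j}\binom{k+\beta}{j}(-N)^jq^{k-j}\in\Z.
\end{equation}

\begin{lem}\label{lem nonzero}
For every $k\geq0$ we have $c_k\neq0$. Moreover, $|c_k|\geq C_0^{-k}$, where $C_0=(N+q)(\alpha+1)$.
\end{lem}
\begin{proof}
Dividing the sum in (\ref{eq explicit}) by its first term, we get
$$1+\sum_{j=1}^k\binom kj\binom{k+\beta}{j}\binom{\alpha+j}{j}^{-1}\Big(-\frac Nq\Big)^j.$$
As in \cite{Gua}, we look for a prime $p$ such that each term with $j\geq1$ has positive $p$-adic valuation $v_p$. The new point is the choice of $p$.

Let $s\geq3$ be the numerator of $N/q$ in lowest terms. It is odd. We have $N=s$, except for $\HP^n$ with $3\mid4n-1$, where $N=3s$ and $s\geq5$. Let $\ell=p^e$ be the \textit{largest prime power} dividing $s$, so that $v_p(N/q)=e$. In the exceptional case $\ell\geq5$, so in all cases $N\leq(\ell-2)s$. Also, $s$ is a product of distinct odd integers in $[3,\ell]$, so $s\leq\ell^{(\ell-1)/2}$. Together these give
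\begin{equation}\label{eq ell}
N+\ell<N+2s\leq\ell s\leq\ell^{(\ell+1)/2}.
\end{equation}

It is enough to prove that $v_p\binom{\alpha+j}{j}<je$ for all $j\geq1$. Suppose that this fails for some $j$. The partial fraction expansion
$$\binom{\alpha+j}{j}^{-1}=\sum_{i=1}^j(-1)^{i-1}\binom ji\frac{i}{\alpha+i}$$
shows that $\ell^j$ divides $\alpha+i$ for some $1\leq i\leq j$. Since $2(\alpha+i)=N+2i-1$, we obtain
$$\ell^j-2j\leq N-1.$$
Since $\ell$ divides $N$, it also divides $2i-1$, and so $j\geq(\ell+1)/2$. But $\ell^j-2j$ increases with $j$, and by (\ref{eq ell}) it exceeds $N-1$ already at $j=(\ell+1)/2$. This is a contradiction.

Thus the integer (\ref{eq explicit}) is nonzero. The lower bound follows from (\ref{eq ck}) and $\binom{k+\alpha}{k}\leq(\alpha+1)^k$.
\end{proof}

\begin{lem}\label{lem small divisors}
\begin{itemize}
\item[$i)$] For $\CP^2$, there is $c>0$ such that $|c_k|\geq c(1+k)^{-3/2}$ for all $k$.
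\item[$ii)$] For $\CP^n$, $\HP^n$, and $\OP^2$, and every $\tau>0$, there are infinitely many $J$ with $\mu(J)\geq e^{-\tau J}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\nu=k+(\alpha+\beta+1)/2$ and $\theta_k=2\nu d-N\pi/4$. We use the first two terms of the expansion \cite[(18.15.1)]{DLMF}. They say that $P_k^{(\alpha,\beta)}(\cos2d)$ is a positive factor, comparable to $k^{-1/2}$, times
$$\cos\theta_k+\frac{1}{4\nu+2}\bigg[\Big(\frac14-\alpha^2\Big)\frac{\sin(\theta_k+d)}{\sin d}+\Big(\frac14-\beta^2\Big)\frac{\cos(\theta_k+d)}{\cos d}\bigg]+O(k^{-2}).$$
Expand the bracket and absorb its multiple of $\cos\theta_k$ into the factor. For large $k$ we get
\begin{equation}\label{eq asymptotic}
c_k=\gamma_k\Big(\cos\Big(\theta_k+\frac{\pi\kappa}{\nu}\Big)+O(k^{-2})\Big),
\end{equation}
where $\gamma_k$ is comparable to $k^{-\alpha-1/2}$ and
$$\pi\kappa=\frac14\Big[\Big(\alpha^2-\frac14\Big)\cot d-\Big(\beta^2-\frac14\Big)\tan d\Big]=\frac{(N-q)\sqrt{Nq}}{16}.$$
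Since $N>q$ and $\pi^2$ is irrational, $\kappa^2$ is irrational.

$i)$ For $\CP^2$ we have $\alpha=1$, $d=\pi/3$, and $\theta_k=(8k-1)\pi/12$. Thus $|\cos\theta_k|\geq\sin(\pi/12)$. The bound follows from (\ref{eq asymptotic}) for large $k$, and from Lemma \ref{lem nonzero} for the remaining $k$.

$ii)$ Call $k\geq1$ \textit{exceptional} if $|c_k|<k^{-\alpha-5/2}$. By (\ref{eq asymptotic}), for each large exceptional $k$ there is $y\in\frac14\Z$ with
\begin{equation}\label{eq exceptional}
y=\frac{2d}{\pi}\nu+\frac{\kappa}{\nu}+O(\nu^{-2}).
\end{equation}
Fix an integer $L\geq2$. We claim that, for infinitely many integers $J$, the interval $[J,LJ]$ contains no exceptional $k$.

Otherwise there are arbitrarily large exceptional triples $k_1,k_2,k_3$ with $k_2/k_1$ and $k_3/k_2$ in $[2,2L]$. Let $\nu_i\in\frac12\Z$ and $y_i\in\frac14\Z$ be the corresponding numbers. For $i<j$, (\ref{eq exceptional}) gives
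$$\kappa\Big(\frac{\nu_j}{\nu_i}-\frac{\nu_i}{\nu_j}\Big)+o(1)=\nu_jy_i-\nu_iy_j\in\tfrac18\Z.$$
Along a subsequence, $\nu_2/\nu_1\to e^s$ and $\nu_3/\nu_2\to e^t$, with $s,t>0$. Put
$$X=\sinh s,\qquad Y=\sinh t,\qquad Z=\sinh(s+t).$$
As $\frac18\Z$ is closed, $\kappa X$, $\kappa Y$, and $\kappa Z$ are nonzero rational numbers. The addition formulas give $Z^2-X^2-Y^2=2XY\cosh(s+t)$, and hence
$$\big((\kappa Z)^2-(\kappa X)^2-(\kappa Y)^2\big)^2=4(\kappa X)^2(\kappa Y)^2(1+Z^2).$$
So $Z^2$ is rational, and then so is $\kappa^2=(\kappa Z)^2/Z^2$. This contradiction proves the claim.

For large $J$ as in the claim, Lemma \ref{lem nonzero} gives
$$\mu(LJ)\geq\min\{C_0^{-J},(LJ)^{-\alpha-5/2}\}=C_0^{-J}.$$
It remains to choose $L$ with $\tau L\geq\log C_0$.
\end{proof}

\end{document}
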